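\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\stc}{stc}
\DeclareMathOperator{\cng}{cng}

\newcommand{\decisionproblem}[3]{%
\begin{framed}
\noindent\textsc{#1}\par
\noindent\textbf{Input:} #2\\
\textbf{Output:} #3
\end{framed}
}

\begin{document}

\begin{frontmatter}

\title{Spanning Tree Congestion of Cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spanning tree congestion measures how well a network can be replaced by one of its spanning trees. Computing it is NP-hard even on highly structured dense graphs, including those of cliquewidth three and those of modular-width four. The one case left by these results, that of cographs, has remained open. We show that an optimal spanning tree of a cograph with $n$ vertices and $m$ edges can be found in time $O(m\log^2 n)$. The algorithm rests on a structural result: outside one explicit family, on which the congestion is $n-2$, every connected cograph has an optimal spanning tree obtained from a star by subdividing some edges once. We also prove that the problem is NP-complete on co-bipartite graphs with disconnected complement. Combined with earlier hardness results, this determines the complexity of the problem for every bound on the cliquewidth, every bound on the modular-width, and every class defined by a single forbidden induced subgraph.
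\end{abstract}

\end{frontmatter}

\section{Introduction}

A spanning tree is the sparsest way to keep a network connected, but each link of the network must then be simulated by a path in the tree. The congestion of a tree edge counts the links whose paths use it, and the spanning tree congestion of a graph is the least possible value of the largest such count. This notion appears in work of Simonson \cite{simonson}, was named by Ostrovskii \cite{ostrovskii}, and has since been studied from both combinatorial and algorithmic viewpoints \cite{survey}. Computing it is NP-hard on planar graphs \cite{bfgol}, on subcubic graphs \cite{atalig}, and whenever the target congestion is a fixed number greater than four \cite{luu}.

One might hope that dense graphs with a simple recursive structure would be easier, but most results in this direction are negative. Okamoto et al.~\cite{okamoto} proved hardness on split graphs and on chain graphs, the latter having cliquewidth at most three. Lampis et al.~\cite{lampis} proved hardness on interval graphs of modular-width at most four, and Otachi \cite{otachi} on proper interval graphs and on graphs of diameter two. These results stop one step short of the \emph{cographs}, which are exactly the graphs of cliquewidth at most two \cite{courcelle} and exactly the graphs of modular-width at most three. Lampis et al.~\cite{lampis} leave the complexity on cographs as an open problem, and Otachi \cite{otachi} singles it out as one of the most relevant remaining cases. Exact solutions are known for some subclasses, such as complete bipartite graphs \cite{hruska} and complete multipartite graphs \cite{kozawa,law}, and the case of graphs with a universal vertex is elementary.

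In this paper we resolve the problem for all cographs. The hardness proofs for dense graphs typically force many vertices to be packed into the branches at one central vertex of the tree. We show that, with one simple exception, a cograph never benefits from such a packing. Informally, the argument has three steps.
\begin{itemize}
    \item Given any spanning tree, we find a centre $r$ such that no branch at $r$ has a smaller cut than any set of one or two of its vertices. (Lower bounds obtained from a well-chosen central vertex are standard in this area; see for example \cite{ostrovskii,kozawa}.)
    \item The neighbours of $r$ fall into \emph{layers}, and the vertices of a layer have the same neighbours outside it. If two non-neighbours of $r$ reach the tree's centre through the same neighbour of $r$, then the congestion is already so large that either of them could instead be attached to any vertex of that layer.
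    \item We can therefore spread the non-neighbours out so that each has a parent of its own, unless some layer is too small. In that case we move the centre into that layer and exchange the roles of parents and children.
\end{itemize}

Our results are as follows.
\begin{itemize}
    \item Outside one explicit family, every connected cograph has an optimal spanning tree in which all branches at some vertex have at most two vertices (see Section~\ref{sec:structure}).
    \item \textsc{Spanning Tree Congestion} is solvable in time $O(m\log^2 n)$ on cographs with $n$ vertices and $m$ edges (see Section~\ref{sec:algorithm}).
    \item The problem is NP-complete on co-bipartite graphs with disconnected complement, so it is not enough that the input is the join of two graphs (see Section~\ref{sec:hardness}).
\end{itemize}
We deduce that, assuming P$\neq$NP, the problem is solvable in polynomial time on $F$-free graphs if and only if $F$ is an induced subgraph of $P_4$, and we obtain similar dichotomies for cliquewidth and modular-width.

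We end this section by fixing notation. Section~\ref{sec:cographs} contains the structural result and the algorithm, Section~\ref{sec:beyond} contains the hardness result and the dichotomies, and Section~\ref{sec:conclusion} lists some questions that remain.

\subsection{Notation and definitions}

All graphs are finite and simple. Unless we say otherwise, $G=(V,E)$ is a connected graph with $n\geq 2$ vertices and $m$ edges. We write $N(v)$ for the neighbourhood of $v$, $N[v]$ for $N(v)\cup\{v\}$, and $d(v)$ for the degree of $v$; a vertex of degree $n-1$ is \emph{universal}. For $S\subseteq V$, we write $\partial(S)$ for the number of edges with exactly one endpoint in $S$. A subscript indicates that one of these is taken in a graph other than $G$. Two disjoint sets are \emph{complete} to each other if all possible edges between them are present, and \emph{anticomplete} if none is.

Deleting an edge from a spanning tree $T$ of $G$ leaves two components, whose vertex sets we call the \emph{sides} of that edge. The \emph{congestion} of the edge is $\partial(S)$, where $S$ is either side. We write $\cng(T)$ for the largest congestion of an edge of $T$, and $\stc(G)$ for the minimum of $\cng(T)$ over all spanning trees $T$. The \emph{branches} of $T$ at a vertex $r$ are the vertex sets of the components of $T-r$. Each branch $S$ is a side of an edge incident with $r$, so $\partial(S)\leq\cng(T)$.

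\decisionproblem{Spanning Tree Congestion}{A connected graph $G$ and an integer $K$.}{Is $\stc(G)\leq K$?}

A \emph{co-component} of $G$ is the vertex set of a component of its complement; distinct co-components are complete to each other. A \emph{join partition} of $G$ is a partition $(A,B)$ of $V$ into two non-empty sets that are complete to each other. A graph is \emph{$F$-free} if it has no induced subgraph isomorphic to $F$, and a \emph{cograph} is a $P_4$-free graph. Every cograph with at least two vertices is disconnected or has a disconnected complement \cite{cls}. Splitting repeatedly into components and co-components gives the \emph{cotree}, which can be computed in time $O(n+m)$ \cite{cps}.

\section{Tractability on Cographs}\label{sec:cographs}

In this section we show that the search for an optimal spanning tree of a cograph reduces to a matching problem. We first define the relevant matchings.

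\begin{definition}[Pairing]
A \emph{pairing} at a vertex $r$ is an injective function $f:V\setminus N[r]\to N(r)$ such that $u$ is adjacent to $f(u)$ for every $u\in V\setminus N[r]$. Its \emph{cost} is the largest of the numbers
\[
d(v)\quad(v\neq r)\qquad\text{and}\qquad d(u)+d(f(u))-2\quad(u\in V\setminus N[r]).
\]
We write $\sigma(G)$ for the least cost of a pairing at any vertex of $G$.
\end{definition}

A pairing $f$ at $r$ defines a spanning tree $T_f$, in which $r$ is joined to each of its neighbours and each remaining vertex $u$ is joined to $f(u)$. Every edge of $T_f$ has a side that is either a single vertex other than $r$ or a set $\{u,f(u)\}$. Hence $\cng(T_f)$ is at most the cost of $f$. Moreover, if $G$ is a connected cograph and $r$ lies in a smallest co-component, then the non-neighbours of $r$ can be mapped injectively to vertices outside that co-component, and any such map is a pairing. This gives the following.

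\begin{observation}\label{obs:upper}
Every connected cograph $G$ with at least two vertices has a pairing, and $\stc(G)\leq\sigma(G)$.
\end{observation}

This inequality can be strict: the graph obtained from two disjoint edges by adding two non-adjacent vertices complete to them has $\stc(G)=4$ and $\sigma(G)=5$. We will see that all examples are of this kind.

\begin{definition}[Exceptional Cograph]
A connected cograph $G$ is \emph{exceptional} if it has a co-component $\{b,b'\}$ with two vertices such that $G-\{b,b'\}$ is disconnected.
\end{definition}

We can now state our structural result.

\begin{theorem}\label{thm:structure}
Let $G$ be a connected cograph with $n\geq 2$ vertices. If $G$ is exceptional then $\stc(G)=n-2$, and otherwise $\stc(G)=\sigma(G)$.
\end{theorem}

\subsection{Cuts and Small Co-components}\label{sec:cuts}

We begin with an elementary identity comparing the cut of a set with that of a subset.

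\begin{lemma}\label{lem:cut}
If $R\subseteq S\subseteq V$, then
\[
\partial(S)=\partial(R)+\sum_{z\in S\setminus R}\bigl(|N(z)\setminus S|-|N(z)\cap R|\bigr).
\]
In particular, if every vertex of $S$ has at least $|R|$ neighbours outside $S$, then $\partial(S)\geq\partial(R)$.
\end{lemma}
\begin{proof}
Both $\partial(S)$ and $\partial(R)$ count the edges between $R$ and $V\setminus S$. In addition, the former counts the edges between $S\setminus R$ and $V\setminus S$, and the latter those between $S\setminus R$ and $R$.
\end{proof}

The next lemma describes how a co-component with two vertices restricts a spanning tree. It does not require $G$ to be a cograph, and we will use it again in Section~\ref{sec:hardness}.

\begin{lemma}\label{lem:two}
Let $\{b,b'\}$ be a co-component of $G$ with two vertices, let $H=G-\{b,b'\}$, and let $T$ be a spanning tree of $G$. Then $\cng(T)\geq n-2$, and at least one of the following holds:
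\begin{enumerate}
    \item[(i)] $b$ and $b'$ are leaves of $T$ with a common neighbour in $T$;
    \item[(ii)] $\cng(T)\geq n-2+\partial_H(S)$ for some non-empty proper subset $S$ of $V(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider an edge on the path from $b$ to $b'$ in $T$, and let $S$ be the set of vertices of $H$ on the same side as $b$. Every vertex of $H$ is adjacent to both $b$ and $b'$, and is separated from exactly one of them. As $b$ and $b'$ are not adjacent, the congestion of the edge is exactly $n-2+\partial_H(S)$. This gives the first statement.

If (ii) fails, then for every edge on the path all of $V(H)$ lies on one side. The first edge joins $b$ to a vertex of $H$, so the side containing $b$ is $\{b\}$, and $b$ is a leaf. By symmetry $b'$ is a leaf. If their neighbours in $T$ were distinct, some edge of the path would separate two vertices of $H$. Hence (i) holds.
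\end{proof}

This allows us to deal with the exceptional cographs.

\begin{lemma}\label{lem:exceptional}
If $G$ is an exceptional cograph, then $\stc(G)=n-2$.
\end{lemma}
\begin{proof}
The lower bound is given by Lemma~\ref{lem:two}. Let $\{b,b'\}$ be a co-component such that $H=G-\{b,b'\}$ is disconnected, and note that no vertex of $G$ has degree greater than $n-2$. Let $C$ be the vertex set of a smallest component of $H$, so that $2|C|\leq n-2$.

We first choose a spanning tree $T_C$ of $G[C]$ and a vertex $a\in C$. If some vertex of $C$ is adjacent to all other vertices of $C$, let $a$ be such a vertex and let $T_C$ be the star centred at $a$. Otherwise every vertex of $C$ has degree at most $(|C|-2)+2=|C|$ in $G$. In this case let $T_C=T_f$, where $f$ is a pairing of $G[C]$ at some vertex $a$, which exists by Observation~\ref{obs:upper}.

Extend $T_C$ to a spanning tree of $G$ by adding $ab$, $ab'$ and the edges $bv$ for all $v\in V(H)\setminus C$. The edge $ab$ has the side $C\cup\{b'\}$, and so has congestion $|C|+(n-2-|C|)=n-2$. Every other edge has a side that is either a single vertex, giving congestion at most $n-2$, or a set $\{u,f(u)\}$, giving congestion at most $2|C|-2\leq n-2$.
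\end{proof}

\subsection{From Spanning Trees to Pairings}\label{sec:structure}

We now show how to turn an arbitrary spanning tree into a pairing. We use the following description of a cograph as seen from one of its vertices, which simply records the path to that vertex in the cotree.

\begin{lemma}\label{lem:layers}
Let $(A,B)$ be a join partition of a cograph $G$, and let $r\in A$. Then $V\setminus\{r\}$ can be partitioned into a sequence of possibly empty sets
\[
N_0,\ M_1,\ N_1,\ M_2,\ N_2,\ \ldots,\ M_h,\ N_h
\]
with $N_0=B$, such that each $N_i$ is complete to $\{r\}$ and to all later sets, and each $M_i$ is anticomplete to $\{r\}$ and to all later sets.
\end{lemma}
\begin{proof}
Start with $X=A$. While $X\neq\{r\}$, either $G[X]$ or its complement is disconnected. In the first case we remove from $X$ the vertices outside the component of $G[X]$ containing $r$, and let them form the next set $M_i$. In the second case we remove the vertices outside the co-component of $G[X]$ containing $r$, and let them form the next set $N_i$. We insert empty sets where needed to make the two kinds alternate.
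\end{proof}

We call these sets the \emph{layers} around $r$. The following properties are immediate, and will be used without further comment.
\begin{itemize}
    \item The neighbourhood of $r$ is $N_0\cup\dots\cup N_h$.
    \item The neighbours of a vertex of $M_j$ that lie outside $M_j$ are exactly the vertices of $N_0\cup\dots\cup N_{j-1}$.
    \item All vertices of $N_i$ have the same neighbours outside $N_i$.
\end{itemize}

We will centre our tree at a vertex whose branches are small in the following sense.

\begin{definition}[Light Set]
Fix a join partition $(A,B)$ of $G$. A set $S\subseteq V$ is \emph{light} if every vertex of $S\cap A$ has at least two neighbours in $B\setminus S$, and every vertex of $S\cap B$ has at least two neighbours in $A\setminus S$.
\end{definition}

The next lemma is the main step in the proof of Theorem~\ref{thm:structure}.

\begin{lemma}\label{lem:key}
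Let $G$ be a cograph with no universal vertex and with a join partition $(A,B)$. Let $T$ be a spanning tree of $G$, and let $r\in A$ be such that every branch of $T$ at $r$ is light. Suppose also that either every vertex of $B$ is a leaf of $T$, or $G$ has no co-component with two vertices. Then $\sigma(G)\leq\cng(T)$.
\end{lemma}
\begin{proof}
Write $K=\cng(T)$, and suppose for a contradiction that every pairing has cost greater than $K$. Call an edge $uw$ of $G$ \emph{cheap} if $d(u)+d(w)-2\leq K$. Take the layers around $r$ given by Lemma~\ref{lem:layers}.

For $u\in V\setminus N[r]$, let $\pi(u)$ be the first vertex of $N(r)$ on the path from $u$ to $r$ in $T$. Note that $u$ and $\pi(u)$ lie in the same branch. If $u\in M_j$, then all vertices before $\pi(u)$ on this path lie in $M_j$, and so $\pi(u)\in N_i$ for some $i<j$. Let $U_i$ be the set of vertices $u$ with $\pi(u)\in N_i$. The sets $U_i$ partition $V\setminus N[r]$, and for every $i$ we have
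\begin{equation}\label{eq:levels}
U_i\subseteq\bigcup_{j>i}M_j\qquad\text{and}\qquad \bigcup_{1\leq j\leq i}M_j\subseteq\bigcup_{\ell<i}U_\ell.
\end{equation}
In particular, $U_i$ is complete to $N_i$.

\begin{claim}\label{clm:basic}
Every vertex other than $r$ has degree at most $K$, and the edge between $u$ and $\pi(u)$ is cheap for every $u\in V\setminus N[r]$.
\end{claim}
\begin{proof}
Let $S$ be a branch at $r$. Since $S$ is light, each of its vertices has at least two neighbours outside $S$. Lemma~\ref{lem:cut} then gives $\partial(R)\leq\partial(S)\leq K$ for every $R\subseteq S$ with $|R|\leq 2$. Apply this to $R=\{v\}$ for $v\neq r$, and to $R=\{u,\pi(u)\}$.
\end{proof}

\begin{claim}\label{clm:shared}
If $u$ and $u'$ are distinct vertices of $U_i$ with $\pi(u)=\pi(u')$, then $uw'$ is cheap for every $w'\in N_i$.
\end{claim}
\begin{proof}
Let $w=\pi(u)$, let $S$ be the branch containing $u$, $u'$ and $w$, and let $Z=N_i\setminus N[w]$. For $z\in S\setminus\{u,w\}$ put
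\[
g(z)=|N(z)\setminus S|-|N(z)\cap\{u,w\}|.
\]
By Lemma~\ref{lem:cut},
\begin{equation}\label{eq:gain}
K\geq\partial(S)=d(u)+d(w)-2+\sum_{z\in S\setminus\{u,w\}}g(z).
\end{equation}
As $S$ is light, every term $g(z)$ is non-negative. If $z\in Z\cap S$, then $z$ is not adjacent to $w$, and so $g(z)\geq 1$. It remains to estimate $g(u')$; note that $u'\notin Z$ and that $u'$ is adjacent to every vertex of $Z$.

Suppose first that $i\geq 1$. Then $Z\subseteq A$, and $u'\in A$ has at least two neighbours in $B\setminus S$ besides those in $Z\setminus S$. Hence $g(u')\geq|Z\setminus S|$, and the sum in \eqref{eq:gain} is at least $|Z|$. Any $w'\in N_i$ has the same neighbours as $w$ outside $N_i$, so $d(w')\leq d(w)+|Z|$. Thus $d(u)+d(w')-2\leq K$, as required.

Now suppose that $i=0$, so that $N_i=B$ and $d(w)=n-1-|Z|$. We have $g(u')\geq|Z\setminus S|-2$, so the sum in \eqref{eq:gain} is at least $|Z|-2$. This gives
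\[
K\geq d(u)+(n-3)-2,
\]
so $uw'$ is cheap for every $w'\in B$ of degree at most $n-3$. As $G$ has no universal vertex, it suffices to show that $B$ has no vertex of degree $n-2$.

Suppose that $w'\in B$ has degree $n-2$, and let $w''\in B$ be its only non-neighbour. The vertex $w\in B$ lies strictly between $u$ and $r$ in $T$, so it is not a leaf; by hypothesis, $G$ therefore has no co-component with two vertices. Hence $d(w'')\leq n-3$, and $uw''$ is cheap. Since $u\in A$ is a neighbour of $w'$, the map $w''\mapsto u$ is a pairing at $w'$. Every vertex has degree at most $n-2=d(w')$, and $d(w')\leq K$ by Claim~\ref{clm:basic}. This pairing thus has cost at most $K$, contrary to our assumption.
\end{proof}

\begin{claim}\label{clm:matching}
For each $i$, there is a matching $Q_i$ of cheap edges between $U_i$ and $N_i$ which covers $U_i$ if $|U_i|\leq|N_i|$, and covers $N_i$ otherwise.
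\end{claim}
\begin{proof}
First match $u\in U_i$ to $\pi(u)$ whenever no other vertex has the same image under $\pi$. These edges are disjoint, and are cheap by Claim~\ref{clm:basic}. By Claim~\ref{clm:shared}, each remaining vertex of $U_i$ is joined to all of $N_i$ by cheap edges, so we can extend the matching until one of the two sets is exhausted.
\end{proof}

If $|U_i|\leq|N_i|$ for every $i$, then the matchings $Q_i$ together define a pairing at $r$. By Claim~\ref{clm:basic} its cost is at most $K$, a contradiction.

Otherwise, let $i$ be least such that $|U_i|>|N_i|$. As $U_i$ is non-empty, so is $N_i$; choose any $r'\in N_i$. We construct a pairing at $r'$. Every non-neighbour of $r'$ lies in $M_1\cup\dots\cup M_i$ or in $N_i$.
\begin{itemize}
    \item By \eqref{eq:levels} and the choice of $i$, a vertex of $M_1\cup\dots\cup M_i$ is covered by $Q_\ell$ for some $\ell<i$. We map it to its partner, which lies in $N_\ell$ and is therefore adjacent to $r'$.
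    \item A non-neighbour of $r'$ in $N_i$ is covered by $Q_i$. We map it to its partner, which lies in $U_i$ and is therefore adjacent to $r'$.
\end{itemize}
The sets $N_0,\ldots,N_{i-1},U_i$ are pairwise disjoint, so this map is injective. It is thus a pairing at $r'$ that uses only cheap edges.

To bound its cost we must also bound the degree of $r$. The vertex $r'$ is adjacent to all of $N(r)\setminus N_i$ and to all of $U_i$, so
\[
d(r')\geq d(r)-|N_i|+|U_i|>d(r).
\]
Together with Claim~\ref{clm:basic}, this shows that every vertex of $G$ has degree at most $K$. Our pairing therefore has cost at most $K$, which is the final contradiction.
\end{proof}

It remains to find a centre to which Lemma~\ref{lem:key} applies, or else to exhibit a cheap pairing directly.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:exceptional} we may assume that $G$ is not exceptional. Let $T$ be any spanning tree of $G$, and write $K=\cng(T)$. By Observation~\ref{obs:upper}, it suffices to show that $\sigma(G)\leq K$. Let $B$ be a smallest co-component of $G$ and let $A=V\setminus B$, so that $(A,B)$ is a join partition with $|A|\geq|B|$. We distinguish three cases.

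\medskip\noindent\emph{Case 1: $|B|=1$.} The vertex $r\in B$ is universal, so every vertex of a branch at $r$ has a neighbour outside that branch. By Lemma~\ref{lem:cut}, $d(v)\leq K$ for all $v\neq r$. The empty pairing at $r$ then has cost at most $K$.

\medskip\noindent\emph{Case 2: $|B|=2$.} Write $B=\{b,b'\}$ and $H=G[A]$. The graph $G$ has no universal vertex, and $H$ is connected because $G$ is not exceptional. We apply Lemma~\ref{lem:two}.

Suppose that $b$ and $b'$ are leaves of $T$ with a common neighbour $r\in A$. The branches at $r$ are $\{b\}$, $\{b'\}$ and some subsets of $A$. All of these are light, since $|A|\geq|B|=2$, and so Lemma~\ref{lem:key} gives $\sigma(G)\leq K$.

Otherwise, $K\geq n-2+\partial_H(S)$ for some non-empty proper subset $S$ of $A$. We now use Plesn\'ik's argument \cite{plesnik} that the edge-connectivity of a graph of diameter at most two equals its minimum degree. Since $H$ is connected and $P_4$-free, it has diameter at most two. It is therefore impossible for both $S$ and $A\setminus S$ to contain a vertex with no neighbour in the other set. Replacing $S$ by $A\setminus S$ if necessary, we may assume that every vertex of $S$ has a neighbour in $A\setminus S$. Pick any $v\in S$. Lemma~\ref{lem:cut}, applied in $H$, gives $d_H(v)\leq\partial_H(S)$. The map $b'\mapsto v$ is a pairing at $b$, and
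\[
d(b')+d(v)-2=n-2+d_H(v)\leq K.
\]
As all degrees are at most $n-2\leq K$, this pairing has cost at most $K$.

\medskip\noindent\emph{Case 3: $|B|\geq 3$.} Now every co-component has at least three vertices. Suppose first that every edge of $T$ has a light side. For each edge choose such a side, and orient the edge away from it. Some vertex $r$ has no outgoing edge, and every branch at $r$ is then light. Lightness is symmetric in $A$ and $B$, so we may apply Lemma~\ref{lem:key} to whichever of $(A,B)$ and $(B,A)$ has $r$ in its first part. This gives $\sigma(G)\leq K$.

Suppose instead that some edge of $T$ has sides $S$ and $S'$, neither of which is light. Write $p=|A|$ and $q=|B|$. Since $S$ is not light, $S'$ contains at most one vertex of $A$ or at most one vertex of $B$; the same holds for $S$. As $p,q\geq 3$, we may assume by exchanging $S$ and $S'$ that $x=|S\cap A|\leq 1$ and $y=|S'\cap B|\leq 1$. Counting only edges between $A$ and $B$, we obtain
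\begin{align*}
K&\geq(p-x)(q-y)+xy\\
&\geq(p-1)(q-1)+1=2n-7+(p-3)(q-3)\geq 2n-7.
\end{align*}
Now let $s$ be a vertex of largest degree in $B$. The non-neighbours of $s$ lie in $B$. Each such vertex $u$ has degree at most $n-3$, since otherwise $d(s)=d(u)=n-2$ and $\{s,u\}$ would be a co-component. Map the non-neighbours of $s$ injectively into $A$. All degrees are at most $n-2$ and $n\geq 6$, so the resulting pairing has cost at most $(n-3)+(n-2)-2=2n-7\leq K$.
\end{proof}

\subsection{Finding an Optimal Tree}\label{sec:algorithm}

By Theorem~\ref{thm:structure}, all that is left is to compute $\sigma(G)$. For a fixed vertex $r$ this is a bottleneck matching problem in a bipartite graph, which already gives a polynomial-time algorithm. The layers around $r$ allow us to solve it greedily.

\begin{algorithm}[ht]
\caption{Greedy Pairing Algorithm}\label{alg:greedy}
\begin{algorithmic}[1]
\Require A connected cograph $G$, a vertex $r$ and an integer $K$.
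\Ensure A pairing at $r$ of cost at most $K$ if one exists, and false otherwise.
\If{some vertex other than $r$ has degree greater than $K$}
    \State \textbf{return} false.
\EndIf
\State Compute the layers $N_0,M_1,\ldots,M_h,N_h$ around $r$, where $N_0$ is the set of vertices outside the co-component containing $r$.
\State $P\gets\emptyset$.
\For{$j=1,\ldots,h$}
    \State $P\gets P\cup N_{j-1}$.
    \ForAll{$u\in M_j$}
        \If{no $w\in P$ satisfies $d(u)+d(w)-2\leq K$}
            \State \textbf{return} false.
        \EndIf
        \State Choose such a vertex $w$ of largest degree.
        \State Set $f(u)=w$ and remove $w$ from $P$.
    \EndFor
\EndFor
\State \textbf{return} $f$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:greedy}
Algorithm~\ref{alg:greedy} is correct. Given the cotree and the degrees of $G$, it runs in time $O(n\log n)$.
\end{lemma}
\begin{proof}
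When $u\in M_j$ is processed, $P$ consists of the unused vertices of $N_0\cup\dots\cup N_{j-1}$. These are exactly the unused common neighbours of $u$ and $r$. Hence any function returned is a pairing at $r$ of cost at most $K$.

Conversely, suppose that such a pairing $f^*$ exists and agrees with all choices made before $u$ is processed. Then $f^*(u)$ is a candidate for $u$, so the algorithm does not fail at $u$, and it chooses a vertex $w$ with $d(w)\geq d(f^*(u))$. Suppose that $w\neq f^*(u)$. If $w$ is not in the image of $f^*$, we change the image of $u$ to $w$. Otherwise $w=f^*(u')$ for a vertex $u'$ processed later, and we exchange the images of $u$ and $u'$. This is allowed because $u'\in M_{j'}$ for some $j'\geq j$, so $u'$ is adjacent to $f^*(u)$, and because the degree of the image of $u'$ does not increase. In both cases we obtain a pairing of cost at most $K$ that agrees with one more choice. By induction, the algorithm returns a pairing.

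The layers can be read from the cotree in time $O(n)$ by following the path from its root to $r$. Storing $P$ in a balanced search tree ordered by degree, we perform $O(n)$ further operations, each in time $O(\log n)$.
\end{proof}

\begin{theorem}\label{thm:algorithm}
Given a connected cograph $G$ with $n$ vertices and $m$ edges, we can compute $\stc(G)$ and a spanning tree attaining it in time $O(m\log^2 n)$.
\end{theorem}
\begin{proof}
We compute the cotree and the degrees in time $O(m)$. The graph $G$ is exceptional precisely when it has exactly two co-components, the smaller of which has two vertices, and this can be read from the cotree. In that case we construct the tree from the proof of Lemma~\ref{lem:exceptional} in linear time.

Otherwise $\stc(G)=\sigma(G)$ by Theorem~\ref{thm:structure}, and $T_f$ is optimal for any pairing $f$ of least cost. A pairing at $r$ can exist only if $d(r)\geq(n-1)/2$, and at most $4m/(n-1)$ vertices satisfy this. Every pairing has cost less than $2n$. For each candidate $r$, we therefore find a pairing at $r$ of least cost, if there is one, by binary search with $O(\log n)$ calls to Algorithm~\ref{alg:greedy}. By Lemma~\ref{lem:greedy}, the total time is $O(m\log^2 n)$.
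\end{proof}

\section{Intractability beyond Cographs}\label{sec:beyond}

Much of the proof of Theorem~\ref{thm:structure} uses only a single join partition, so it is natural to ask whether the problem is tractable on all graphs that have one. In this section we show that it is not, and then use our results to classify the complexity of the problem on several families of graph classes.

\subsection{Co-bipartite Graphs with a Join Partition}\label{sec:hardness}

A graph is \emph{co-bipartite} if its vertex set can be partitioned into two cliques. Our reduction follows the general pattern of earlier reductions for dense graphs \cite{okamoto,lampis}, in that the branches at one vertex act as bins. We start from the following problem, which is NP-complete even when the numbers are written in unary \cite{gj}.

\decisionproblem{3-Partition}{Positive integers $\beta,a_1,\ldots,a_{3t}$ with $\sum_i a_i=t\beta$ and $\beta/4<a_i<\beta/2$ for all $i$.}{Can the numbers $a_i$ be partitioned into $t$ triples, each with sum $\beta$?}

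\begin{theorem}\label{thm:hard}
\textup{\textsc{Spanning Tree Congestion}} is NP-complete on co-bipartite graphs that have a co-component with two vertices, even when $K=n-2$.
\end{theorem}
\begin{proof}
The problem is in NP, as the congestion of a given tree can be computed in polynomial time. Take an instance of \textsc{3-Partition}. After multiplying all the numbers by $16t$, we may assume that $\beta$ and every $a_i$ are multiples of $16t$. Set $K=3\beta+16t-8$.

We first construct a graph $H$ from the following two disjoint cliques:
\begin{itemize}
    \item a clique $X=\{x_1,\ldots,x_{3t},y_1,\ldots,y_t\}$, whose vertices are given \emph{weights} $\omega(x_i)=a_i$ and $\omega(y_j)=2\beta$;
    \item a clique $C$ with $K-4t=3\beta+12t-8$ vertices, one of which is called $c_0$.
\end{itemize}
The total weight of $X$ is $3t\beta$. We join $c_0$ to $y_1,\ldots,y_t$. We then arrange $C\setminus\{c_0\}$ in a cyclic order and process the vertices $v\in X$ in turn, joining each to the next vertices in this order until it has exactly $\omega(v)$ neighbours in $C$. Since $|C|-1\geq 3\beta$, no edge is added twice, and we go round the cyclic order at most $t$ times. Thus every vertex of $C$ has at most $t$ neighbours in $X$.

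The graph $G$ is obtained from $H$ by adding two non-adjacent vertices $b$ and $b'$, each adjacent to all of $V(H)$. The sets $C\cup\{b\}$ and $X\cup\{b'\}$ are cliques, $\{b,b'\}$ is a co-component, and $G$ has $n=K+2$ vertices. The construction takes time polynomial in the unary size of the instance.

Suppose that the instance of \textsc{3-Partition} has a solution. Form a spanning tree by joining $c_0$ to $b$, to $b'$, to the rest of $C$ and to every $y_j$, and joining $y_j$ to the three vertices $x_i$ of the $j$th triple. The graph $G$ has no universal vertex, so an edge incident with a leaf has congestion at most $n-2=K$. Each remaining edge $c_0y_j$ has a side consisting of four vertices of $X$ with total weight $3\beta$. From this side there are $3\beta$ edges to $C$, $4(4t-4)$ edges to the rest of $X$, and $8$ edges to $\{b,b'\}$, so the congestion is exactly $K$.

Conversely, suppose that $T$ is a spanning tree with $\cng(T)\leq K=n-2$. As $H$ is connected, Lemma~\ref{lem:two} shows that $b$ and $b'$ are leaves of $T$ with a common neighbour $r$. Every other branch at $r$ is a subset of $V(H)$.

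\begin{claim}\label{clm:single}
Every branch at $r$ that meets $C$ consists of a single vertex.
\end{claim}
\begin{proof}
Let $S$ be such a branch and let $s=|S\cap C|$. Counting the edges from $S\cap C$ to $C\setminus S$ and to $\{b,b'\}$ gives $\partial(S)\geq s(|C|+2-s)$. If $2\leq s\leq|C|$, this is at least $2|C|$, which exceeds $|C|+4t=K$. Hence $s=1$. If $S$ also contained a vertex $v\in X$, then counting the edges from $S$ to $C\setminus S$ would give
\[
\partial(S)\geq(|C|-1)+(\omega(v)-1)\geq|C|+16t-2>K,
\]
which is impossible.
\end{proof}

If $r\in X$, then Claim~\ref{clm:single} forces $r$ to be adjacent to every vertex of $C$, whereas $\omega(r)\leq 2\beta<|C|$. Hence $r\in C$, and $X$ is a union of branches at $r$. Each of these branches contains a neighbour of $r$, so there are at most $t$ of them. The weight of such a branch $S$ is at most $\partial(S)\leq K<3\beta+16t$. It is also a multiple of $16t$, and so it is at most $3\beta$.

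Since the total weight is $3t\beta$, there are exactly $t$ such branches, each of weight exactly $3\beta$. No branch can contain two of the vertices $y_j$, so each contains exactly one. The vertices $x_i$ in each branch therefore have total weight $\beta$, and there are three of them because $\beta/4<a_i<\beta/2$. This is a solution to the instance of \textsc{3-Partition}.
\end{proof}

\subsection{Complexity Dichotomies}

We now combine Theorems~\ref{thm:algorithm} and~\ref{thm:hard} with two earlier results. Okamoto et al.~\cite{okamoto} proved that \textsc{Spanning Tree Congestion} is NP-complete on chain graphs (that is, $2K_2$-free bipartite graphs) and on split graphs. Lampis et al.~\cite{lampis} proved that it is NP-complete on graphs of modular-width at most four, and that all such graphs have cliquewidth at most three.

The graphs of cliquewidth at most two are the cographs \cite{courcelle}. A graph of modular-width at most three is also a cograph, since cographs are closed under substitution and include all graphs with at most three vertices. Theorem~\ref{thm:algorithm} thus completes the picture for both parameters.

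\begin{corollary}\label{cor:width}
Let $k$ be a fixed integer. On graphs of cliquewidth at most $k$, \textup{\textsc{Spanning Tree Congestion}} is solvable in polynomial time if $k\leq 2$ and is NP-complete if $k\geq 3$. On graphs of modular-width at most $k$, it is solvable in polynomial time if $k\leq 3$ and is NP-complete if $k\geq 4$.
\end{corollary}

We also obtain a classification for a single forbidden induced subgraph.

\begin{corollary}\label{cor:free}
Let $F$ be a fixed graph. On $F$-free graphs, \textup{\textsc{Spanning Tree Congestion}} is solvable in polynomial time if $F$ is an induced subgraph of $P_4$, and is NP-complete otherwise.
\end{corollary}
\begin{proof}
If $F$ is an induced subgraph of $P_4$, then every $F$-free graph is a cograph and we apply Theorem~\ref{thm:algorithm}. Otherwise, we claim that $F$ contains one of $C_3$, $C_4$, $C_5$, $2K_2$ and $3K_1$ as an induced subgraph. If $F$ has a cycle, then a shortest cycle is induced, and it either has length at most five or contains an induced $2K_2$. If $F$ is a $3K_1$-free forest, then it has at most four vertices, and the only such forest that is not an induced subgraph of $P_4$ is $2K_2$. This proves the claim.

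Chain graphs are $C_3$-free, $C_5$-free and $2K_2$-free, split graphs are $C_4$-free, and co-bipartite graphs are $3K_1$-free. The $F$-free graphs therefore include one of these three classes, and the result follows from \cite{okamoto} and Theorem~\ref{thm:hard}.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

We have shown that an optimal spanning tree of a cograph can be found in near-linear time, because outside one explicit family it is enough to choose a centre and give each of its non-neighbours a parent of its own. This was the last undecided value of both cliquewidth and modular-width, and no other class defined by one forbidden induced subgraph is tractable unless it consists of cographs or P$=$NP. It would be interesting to remove the logarithmic factors from Theorem~\ref{thm:algorithm}, and to know whether the result extends to classes in which induced copies of $P_4$ are rare, such as the $P_4$-sparse graphs.

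Lampis et al.~\cite{lampis} also ask whether \textsc{Spanning Tree Congestion} is fixed-parameter tractable with respect to neighbourhood diversity, and our results do not answer this. The exchanges in Lemma~\ref{lem:key} rely on the fact that all branches can be reduced to at most two vertices. When the graph has large diameter this is no longer possible, and the congestion of a branch is a quadratic function of the numbers of vertices that it takes from each class of twins. Controlling many such constraints at once appears to need different methods.

\end{document}
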